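# Sharp Berry–Esseen rates under sublinear expectation: stable and Gaussian limits in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nondegenerate $\alpha$-stable central limit theorem under sublinear expectation, $1<\alpha<2$, has the same rate for Lipschitz test functions as the classical theorem, in every dimension. For Pareto tails the rate is $n^{-(2-\alpha)/\alpha}$. For Peng's central limit theorem with nondegenerate covariances we prove, in every dimension, the rate $\log n/\sqrt n$ under third moments and $\sqrt{\log n/n}$ under any higher moment. The last rate is optimal, even for bounded variables on the line.

## 1. Introduction

Let $\mathcal M$ be a family of centered probability laws on $\mathbb R^d$, and write
$$\mu f(x)=\int f(x+y)\,\mu(dy),\qquad Tf=\sup_{\mu\in\mathcal M}\mu f .$$
If $\xi_1,\xi_2,\dots$ are i.i.d. in Peng's sense with $\hat{\mathbb E}f(\xi_1)=Tf(0)$, then $\hat{\mathbb E}f(x+\xi_1+\dots+\xi_n)=T^nf(x)$. In classical terms, $T^nf(x)$ is the supremum of $Ef(X_n)$ over martingales started at $x$ whose conditional increment laws lie in $\mathcal M$.

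The normalized sums may converge to a $G$-normal law ($\alpha=2$, Peng [16]) or to a nonlinear $\alpha$-stable law (Bayraktar–Munk [1]). In each case the limit is described by a self-similar semigroup $S_t$, recalled below. With $\mathcal L$ the set of bounded 1-Lipschitz functions, the error is
$$\Delta_n=\sup_{\varphi\in\mathcal L}\Big|\hat{\mathbb E}\,\varphi\Big(n^{-1/\alpha}\sum_{i\le n}\xi_i\Big)-S_1\varphi(0)\Big|=n^{-1/\alpha}\sup_{f\in\mathcal L}\|T^nf-S_nf\|_\infty .$$
When $\mathcal M$ is a singleton, $\Delta_n$ is the Wasserstein-1 distance.

### 1.1 Previous results

**Stable limits.** For $d=1$, Hu, Jiang and Liang [9] proved $\Delta_n\le Cn^{-\Gamma}$ with
$$\Gamma=\min\Big\{\frac14,\frac{2-\alpha}{2\alpha},\frac{q_0}2\Big\},$$
where $q_0$ is the tail exponent in their assumption (A3). Jiang [11] and Jiang–Hu–Liang [12] refined and extended this monotone-scheme approach. The classical rate for Pareto tails is much faster, namely $n^{-(2-\alpha)/\alpha}$; see [3, 4, 22].

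**Gaussian limits.** Krylov [13] proved the rate $n^{-1/6}$ under third moments, allowing degenerate variances; see [2, 10] for higher dimensions. In the nondegenerate case Song [19] obtained $n^{-\gamma/2}$, where $\gamma\in(0,1)$ is the Hölder exponent of the Hessian for the $G$-heat equation. Song [20] recently reached $\log n/\sqrt n$ for $d=1$, using a one-dimensional Lipschitz estimate for $u_{xx}$. That paper leaves open whether the logarithm is optimal.

### 1.2 The stable theorem

Let $1<\alpha<2$ and $\mathcal M=\{\mu_\theta\}$. Let $\{\nu_\theta\}$ be a Borel set of $\alpha$-stable Lévy measures on $\mathbb R^d\setminus\{0\}$, so that $\nu_\theta(rB)=r^{-\alpha}\nu_\theta(B)$. Set $S_tf(x)=\sup Ef(x+X_t)$, the supremum being over pure-jump martingales with $X_0=0$ and jump compensator $\nu_s(dy)\,ds$, $\nu_s\in\{\nu_\theta\}$. This is a semigroup, and $u=S_tf$ solves
$$\partial_tu=\sup_\theta L_\theta u,\qquad L_\theta f(x)=\int\big(f(x+y)-f(x)-Df(x)\cdot y\big)\,\nu_\theta(dy)$$
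(Neufeld–Nutz [15]). We assume the following for constants $a_0,M_0>0$ and a Borel function $0\le b\le M_0$.

* **(S1)** $\nu_\theta(|y|>1)\le M_0$, and $\nu_\theta\ge a_0\,dy$ on some ball of radius one, which may depend on $\theta$.
* **(S2)** For $r\ge1$, the signed measure $B\mapsto(\mu_\theta-\nu_\theta)\{|y|>r,\ y/|y|\in B\}$ on the unit sphere has total variation at most $b(r)r^{-\alpha}$.

**Theorem 1.** Under (S1) and (S2), with $C=C(d,\alpha,a_0,M_0)$,
$$\Delta_n\le Cn^{1-2/\alpha}\Big(1+\int_1^\infty (r\wedge n^{1/\alpha})\,\frac{b(r)}{r^\alpha}\,dr\Big).$$
In particular, if $b(r)=O(r^{-\beta})$ with $\beta>0$, then
$$\Delta_n\lesssim\begin{cases}n^{-\beta/\alpha},&\beta<2-\alpha,\\ n^{-(2-\alpha)/\alpha}\log (2n),&\beta=2-\alpha,\\ n^{-(2-\alpha)/\alpha},&\beta>2-\alpha.\end{cases}\tag{1.1}$$

In the setting of [9], (S1) says that $k_++k_-$ is bounded above and away from zero, and their (A3) gives (S2) with $\beta=\alpha q_0$. In both examples of [9] the exponent is at least doubled, and the cap $1/4$ disappears. Nondegeneracy cannot simply be dropped: for $\nu=0$ and $\xi=\pm1$ one has $\Delta_n\asymp n^{-(2-\alpha)/(2\alpha)}$.

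### 1.3 The Gaussian theorem

Let $\alpha=2$ and $p>2$, and assume

* **(G)** every $\mu\in\mathcal M$ satisfies $\operatorname{Cov}\mu\ge a_0I$ and $\int|y|^p\,d\mu\le M_0$.

Now $u=S_tf$ solves $\partial_tu=G(D^2u)$, where $G(A)=\frac12\sup_\mu\operatorname{tr}(A\operatorname{Cov}\mu)$.

**Theorem 2.** Under (G), with $C=C(d,p,a_0,M_0)$,
$$\Delta_n\le \frac{Ce_n}{\sqrt n},\qquad e_n=\begin{cases}n^{(3-p)/2},&2<p<3,\\ \log (2n),&p=3,\\ \sqrt{\log (2n)},&p>3.\end{cases}$$
If $p\ge3$ and $\varphi\in C_b^2$, the error for $\varphi$ is at most $C(\|D\varphi\|_\infty+\|D^2\varphi\|_\infty)/\sqrt n$.

**Theorem 3 (sharpness).**

1. Each rate in (1.1) is attained.
2. For $2<p<3$, the rate in Theorem 2 cannot be improved uniformly over the class (G).
3. There is a fixed family of two finitely supported laws on $\mathbb R$, both of variance one, such that $\Delta_n\ge c\sqrt{\log n/n}$ for all large $n$.

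Thus the classical rate $n^{-1/2}$ for Lipschitz test functions is false under sublinear expectation, and for $p>3$ the loss is exactly $\sqrt{\log n}$. For $p=3$ we do not determine the optimal power of the logarithm; it lies between $1/2$ and $1$.

Taking $G$ linear, $\sqrt{\log n/n}$ is also the sharp Wasserstein-1 rate for martingales with identity conditional covariance and bounded conditional $p$-th moments, $p>3$. Compare the bounds of order $\log n/\sqrt n$ in [8, 17].

### 1.4 Method

We start from Krylov's observation that averages of translates of solutions are supersolutions.

In the stable case, semiconvexity lets us dominate the entire one-step error by one such average. This bounds the error in local mean, and a nonlocal maximum principle makes the bound pointwise. That principle is in the spirit of Constantin–Vicol [5]; for semiconvexity in nonlocal equations see also [18].

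In the Gaussian case we use a *nonlinear* average. It produces strict supersolutions whose surplus dominates their own third derivative. Its correction terms are modeled on the auxiliary functions of Bernstein and Evans–Krylov. Large jumps are treated separately by a weak-type inequality along the controlled walk.

## 2. Conventions

We write $\|\cdot\|$ for the supremum norm and $A_rf(x)$ for the mean of $f$ over $B_r(x)$. Let $\chi$ be a smooth probability density supported in $B_1$, and let $\chi_r=r^{-d}\chi(\cdot/r)$.

Let $P$ be a supremum of convolutions with centered laws, such as $T$ or $S_t$. Then $P$ is monotone, sublinear and nonexpansive. It preserves $\mathcal L$, and it commutes with translations and with adding affine functions. For every convolution $Q$ with a probability measure,
$$PQf\le QPf.\tag{2.1}$$

## 3. Proof of Theorem 1

Splitting the jumps at size $r$ and using Chebyshev's inequality gives, for every admissible $X$,
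$$P(|X_s|>r)\le Csr^{-\alpha},\qquad E|X_s|\le Cs^{1/\alpha}.\tag{3.1}$$
Also $\mu_\theta(|y|>r)\le Cr^{-\alpha}$ for $r\ge1$. Hence $\|Tf-S_1f\|\le C$ for $f\in\mathcal L$. We will also use the elementary bound
$$\|D^2A_\rho f\|\le C/\rho\qquad(f\in\mathcal L).\tag{3.2}$$

### 3.1 From averages to pointwise bounds

**Lemma 4.** Let $h(s)$, $s\ge0$, be bounded Lipschitz functions with $h(s+\tau)\le S_\tau h(s)$. Suppose that $A_\rho h(s)\le a+B/\rho$ for all $s$ and all $\rho>0$, where $B>0$. Then $h(s)\le a+CBs^{-1/\alpha}$.

*Proof.* The function $M(s)=\sup h(s)$ is nonincreasing. Fix $s$ with $M(s)>a$, and put $\rho=2B/(M(s)-a)$ and $g=M(s)-h(s)\ge0$. Then $A_\rho g\ge(M(s)-a)/2$.

Given $x$ and $\eta>0$, let $\psi$ be $\chi_\eta*(g-\eta\operatorname{Lip}g)_+$ multiplied by a smooth cutoff equal to $0$ on $B_\eta(x)$ and to $1$ outside $B_{2\eta}(x)$. Then $0\le\psi\le g$, the derivatives of $\psi$ are bounded uniformly in $x$, and $A_\rho\psi\ge A_\rho g-o(1)$ uniformly as $\eta\to0$.

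By (S1) and scaling, $\nu_\theta\ge a_0\rho^{-d-\alpha}dy$ on some ball of radius $\rho$. Therefore
$$L_\theta\psi(x)=\int\psi(x+y)\,\nu_\theta(dy)\ge c\rho^{-\alpha}(M(s)-a)$$
once $\eta$ is small. The functions $L_\theta\psi$ are uniformly Lipschitz. Itô's formula and (3.1) now give, uniformly in $x$,
$$h(s+\tau)(x)\le M(s)+S_\tau(-\psi)(x)\le M(s)-c\tau\rho^{-\alpha}(M(s)-a)+O(\tau^{1+1/\alpha}).$$
Hence $M'\le-cB^{-\alpha}(M-a)^{1+\alpha}$ almost everywhere on $\{M>a\}$. On that interval $(M-a)^{-\alpha}$ is nondecreasing, with derivative at least $cB^{-\alpha}$ almost everywhere. Integrating proves the lemma. ∎

For $f\in\mathcal L$, apply Lemma 4 to $h(s)=2S_sf-S_sf(\cdot+y)-S_sf(\cdot-y)$. Sublinearity gives $h(s+\tau)\le S_\tau h(s)$, and (3.2) gives $A_\rho h\le C|y|^2/\rho$. We obtain, in the sense of distributions,
$$D^2S_sf\ge-Cs^{-1/\alpha}I.\tag{3.3}$$

### 3.2 The one-step error

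Let $\omega_f(x,r)$ be the oscillation of $Df$ on $B_r(x)$.

**Lemma 5.** For Lipschitz $f\in C^1$,
$$|Tf-S_1f|(x)\le\int_1^\infty\omega_f(x,r)\,\pi(dr),\qquad \pi(dr)=\big(b(r)r^{-\alpha}+Cr^{-1-\alpha}\big)dr .$$

*Proof.* We may take $x=0$, $f(0)=0$ and $Df(0)=0$. Write $\omega=\omega_f(0,\cdot)$ and $W=\int_1^\infty\omega(r)r^{-1-\alpha}dr$. Since $\omega$ is nondecreasing, $\omega(3)\le CW$. More generally, $E\omega(3V)\le CW$ whenever $V\ge1$ and $P(V>r)\le Cr^{-\alpha}$.

Write $f(y)=\int_0^{|y|}Df(r\hat y)\cdot\hat y\,dr$ with $\hat y=y/|y|$. Fubini's theorem and (S2) give
$$\Big|\mu_\theta f(0)-\int_{|y|>1}f\,d\nu_\theta\Big|\le C\omega(1)+\int_1^\infty\omega(r)b(r)r^{-\alpha}dr.$$
It remains to prove that $S_1f(0)=\sup_\theta\int_{|y|>1}f\,d\nu_\theta+O(W)$.

Let $g=\chi*f$. Each of $|g-f|$, $|Dg|$ and $|D^2g|$ is at most $C\omega(|y|+1)$ at the point $y$. Hence
$$S_1f(0)=S_1g(0)-g(0)+O(W),\qquad L_\theta g(0)=\int_{|y|>1}f\,d\nu_\theta+O(W).$$
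Put $V=|z|\vee1$. The integrand of $L_\theta g(z)-L_\theta g(0)$ is
$$[g(z+y)-g(y)]-[g(z)-g(0)]-[Dg(z)-Dg(0)]\cdot y .$$
For $|y|\le V$ it is bounded by $C(|y|^2\wedge|y|)\,\omega(3V)$. For $|y|>V$ it is bounded by $CV\omega(3|y|)+C|y|\,\omega(3V)$. Thus
$$|L_\theta g(z)-L_\theta g(0)|\le C\omega(3V)+CVW.$$
At $z=X_s$, $s\le1$, the right side has expectation $O(W)$ by (3.1). Itô's formula therefore gives $S_1g(0)-g(0)=\sup_\theta L_\theta g(0)+O(W)$. ∎

Fix $n$, and put $R=n^{1/\alpha}$ and $D_n=1+\int_1^\infty(r\wedge R)b(r)r^{-\alpha}dr$.

**Lemma 6.** There is a convolution $Q$ with a centered law of second moment at most $CD_n$ with the following property. If $f\in\mathcal L$ and $D^2f\ge-mI$ with $m\ge0$, then
$$Tf\le QS_1f+CD_n(m+R^{-1}),\qquad S_1f\le QTf+CD_n(m+R^{-1}).$$

*Proof.* By mollification we may assume that $f$ is smooth. The function $k(y)=f(x+y)-f(x)-Df(x)\cdot y+m|y|^2/2$ is convex and nonnegative. Therefore
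$$\sup_{B_{2r}}|Dk|\le Cr^{-1}\sup_{B_{4r}}k\le Cr^{-1}A_{6r}k(0).$$
It follows that
$$\omega_f(x,2r)\le C_*r^{-1}\big(A_{6r}f(x)-f(x)+20mr^2\big).\tag{3.4}$$

Choose a constant $r_0\ge2C_*\pi([1,\infty))$ such that all laws defining $T$ and $S_1$ give mass at least $1/2$ to $B_{r_0}$. Let $\pi'$ be the image of $\pi|_{[1,R]}$ under $r\mapsto r\vee r_0$. Then $\int r\,d\pi'\le CD_n$, and
$$Q=I+2C_*\int(A_{6r}-I)\,r^{-1}\pi'(dr)$$
is convolution with a centered probability law of second moment at most $CD_n$.

By (3.4), the function $F=Qf-f+CmD_n$ is nonnegative, and
$$F(x+y)\ge2\int\omega_f(x,r)\,\pi'(dr)\qquad\text{for }|y|\le r_0.$$
Let $P$ be one of $T,S_1$, and let $P'$ be the other. By (2.1) and Lemma 5,
$$QPf+CmD_n\ge P(f+F)\ge Pf+\int\omega_f(\cdot,r)\,\pi'(dr)\ge P'f-2\pi((R,\infty)).$$
Finally, $\pi((R,\infty))\le CD_n/R$. ∎

### 3.3 Conclusion

Let $f\in\mathcal L$. Apply Lemma 6 to $S_jf$ for $j\ge1$, with $m=Cj^{-1/\alpha}$ from (3.3). For $j=0$ use $\|Tf-S_1f\|\le C$. Induction using (2.1) gives, for $1\le k\le n$,
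$$T^kf\le Q^{k-1}S_kf+E_k,\qquad S_kf\le Q^{k-1}T^kf+E_k,\qquad E_k=CD_nk^{1-1/\alpha}.$$
Both inductions use Lemma 6 only on $S_jf$, so no semiconvexity of $T^jf$ is needed.

Put $h(s)=S_sT^kf-S_{s+k}f$. Applying $S_s$ and (2.1), we get
$$h(s)\le(Q^{k-1}-I)S_{s+k}f+E_k,\qquad -h(s)\le(Q^{k-1}-I)S_sT^kf+E_k .$$
The law of $Q^{k-1}$ is centered with second moment at most $CkD_n$. So (3.2) gives $|A_\rho h(s)|\le E_k+CkD_n/\rho$. Lemma 4 applies to both $h$ and $-h$, and yields
$$\|S_sT^kf-S_{s+k}f\|\le CD_ns^{1-1/\alpha}\qquad(k\le s).\tag{3.5}$$

Now let $F_s=S_sT^{n-s}f$, so that $F_0=T^nf$ and $F_n=S_nf$. We have $\|F_0-F_1\|\le C$. For $s'=\min(2s,n)$, (3.5) applied to $T^{n-s'}f$ gives $\|F_s-F_{s'}\|\le CD_ns^{1-1/\alpha}$. Summing over $s=1,2,4,\dots$ gives
$$\|T^nf-S_nf\|\le CD_nn^{1-1/\alpha}.$$
This is Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Preliminaries and a hybrid walk

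Put $q=\min(p,3)$ and $\sigma=q-2\in(0,1]$. We may assume that $\mathcal M$ is convex and weakly closed. Its set $\Sigma$ of covariances is then convex and compact.

Recall from [6] that $S_tf(x)=\sup Ef(x+\int_0^t\varsigma\,dB)$, over adapted $\varsigma$ with $\varsigma\varsigma^\top\in\Sigma$. Let $\mathcal N$ be the set of laws of these integrals at $t=1$. Call $(\mu,\nu)\in\mathcal M\times\mathcal N$ *matched* if the covariances agree. Every member of either family belongs to a matched pair.

Write $Q_r(s,x)=[s-r^2,s]\times B_r(x)$. We use two standard results [14, 21].

* **Evans–Krylov estimate.** If $F$ is convex and uniformly elliptic with $F(0)=0$, then solutions of $\partial_tu=F(D^2u)$ are classical in the interior. For some $\gamma\in(0,1)$, with the parabolic Hölder seminorm,
$$r^2\sup_{Q_r}|D^2u|+r^{2+\gamma}[D^2u]_{\gamma;Q_r}\le C\sup_{Q_{2r}}|u| .$$
* **Strong maximum principle.** If $g\ge0$ is bounded, Lipschitz and not identically zero, then $-S_1(-g)>0$ everywhere.

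We apply the second result to the largest covariance set allowed by (G), which makes the resulting constants uniform. We may assume $\gamma\le\sigma$.

For $f\in\mathcal L$, the Evans–Krylov estimate gives
$$\|D^2S_tf\|\le Ct^{-1/2},\qquad[D^2S_tf]_\gamma\le Ct^{-(1+\gamma)/2}.\tag{4.1}$$
Applied after subtracting the parabolic Taylor polynomial at $z$, it also gives, for solutions of the $G$-heat equation,
$$[D^2u]_{\gamma;Q_{2r}(z)}\le Cr^{-\gamma}\operatorname{osc}_{Q_{4r}(z)}D^2u.\tag{4.2}$$

**The hybrid.** By the strong maximum principle and compactness, $\int P^2\chi\,d\nu\ge c|P|^2$ for all $\nu\in\mathcal N$ and all polynomials $P$ of degree at most two. Here $|P|$ is the norm of the coefficients. Given a matched pair and $\varepsilon\ge1$, we can therefore choose such a $P$, with $|P|\le C\varepsilon^{2-p}$, so that
$$\tilde\mu=\nu+\mathbf 1_{\{|y|>\varepsilon\}}(\mu-\nu)+P\chi\,\nu$$
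has the same moments of order at most two as $\mu$ and $\nu$.

For $\varepsilon$ above a constant $\varepsilon_*$, the measure $\tilde\mu$ is a probability law with bounded $p$-th moment. It equals $\mu$ on $\{|y|>\varepsilon\}$, and
$$\int|y|^2(|y|\vee\varepsilon)^\sigma\,d|\tilde\mu-\nu|\le C\varepsilon^{q-p}.\tag{4.3}$$
Let $H_\varepsilon f=\sup\tilde\mu f$, over all matched pairs. We compare $H_\varepsilon$ with $S_1$ in §4.2 and with $T$ in §4.3.

A *hybrid chain* $(X_j)$ chooses at each step an adapted matched pair $(\mu_j,\nu_j)$, from a countable set, and moves according to $\tilde\mu_j$. Making nearly optimal choices on small cubes shows that $H_\varepsilon^Nf(x)=\sup Ef(X_N)$ for $f\in\mathcal L$, over hybrid chains started at $x$.

**A hitting estimate.** Taylor's formula gives $\|H_\varepsilon F-S_1F\|\le C[D^2F]_\gamma$. Telescoping with (4.1) gives the crude bound $\|H_\varepsilon^\ell f-S_\ell f\|\le C\ell^{(1-\gamma)/2}$ on $\mathcal L$. Apply it to $f=-(\eta\sqrt\ell-|\cdot-y|)_+$, and use scaling and the strong maximum principle. For each $\eta\in(0,1)$ we obtain $c_\eta>0$ and $\ell_\eta\ge1$, independent of $\varepsilon$, such that every hybrid chain satisfies
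$$P\big(|X_{j+\ell}-X_j-y|\le\eta\sqrt\ell\,\big|\,\mathcal F_j\big)\ge c_\eta\qquad(\ell\ge\ell_\eta,\ |y|\le\sqrt\ell/\eta).\tag{4.4}$$

### 4.2 Large jumps

**Proposition 7.** There is a constant $K_1\ge\varepsilon_*$ with the following property. Let $t\ge1$, $\varepsilon=K_1t^{1-q/4}$ and $f\in\mathcal L$. Suppose that $u(s,\cdot)=S_sf$ is $C^{1,2}$ on $[0,t]\times\mathbb R^d$ with $|D^2u|\le m:=C_0t^{-1/2}$. Then, for all integers $0\le N\le t$,
$$\|H_\varepsilon^Nf-S_Nf\|\le C\varepsilon^{q-p}\,t^{(3-q)/2},$$
where $C$ may also depend on $C_0$.

*Proof.* Put $\kappa=\varepsilon^{q-p}\le1$ and $v=t^{(3-q)/2}$, so that $\varepsilon^2\asymp v\sqrt t$. Let $\omega_r(z)$ be the oscillation of $D^2u$ on $Q_r(z)\cap\{s\ge0\}$. For a hybrid chain started at $x$, set $z_j=(N-j,X_j)$ and, for $j<N$,
$$\Omega_j=\sup_{r\ge\varepsilon}\frac{\omega_r(z_j)}r,\qquad g_j=u(N-j,\cdot)-\nu_ju(N-j-1,\cdot)\ge0 .$$
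The quantity $\mathcal D=E\sum_{j<N}g_j(X_j)$ measures how far the choices are from optimal for $u$.

*Step 1: consistency.* For $r\ge\varepsilon$ we have $\omega_r(z_j)\le(2m)^{1-\sigma}(r\Omega_j)^\sigma$. By Taylor's formula and (4.3), throughout $B_\varepsilon(X_j)$,
$$|(\tilde\mu_j-\nu_j)u(N-j-1,\cdot)|\le C\kappa m^{1-\sigma}\Omega_j^\sigma\le C\kappa v(\Omega_j+1/t)=:c_j.\tag{4.5}$$
With $\mathcal C=E\sum_{j<N}c_j$, telescoping gives
$$|Ef(X_N)-u(N,x)+\mathcal D|\le\mathcal C.\tag{4.6}$$
The same telescoping applies to $A_\varepsilon u$, which is within $C\varepsilon^2m\le Cv$ of $u$. Therefore
$$E\sum_{j<N}A_\varepsilon g_j(X_j)\le\mathcal D+2\mathcal C+Cv.\tag{4.7}$$

*Step 2: the mollified Hessian is almost a martingale.* Let $\eta\in(0,1/2)$ be the constant fixed in Step 3. Put $Y=\chi_{\eta\varepsilon}*D^2u$, with convolution in space, and $Y_j=Y(z_j)$. Move the two derivatives onto the kernel. Since $g_j\ge0$, (4.5) gives
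$$|E[Y_{j+1}-Y_j\mid\mathcal F_j]|\le C\varepsilon^{-2}\big(A_\varepsilon g_j(X_j)+c_j\big).$$
For stopping times $0=\tau_0\le\tau_1\le\cdots$ that end at $N$,
$$\sum_i|Y_{\tau_{i+1}}-Y_{\tau_i}|^2=|Y_N|^2-|Y_0|^2-2\sum_iY_{\tau_i}\cdot(Y_{\tau_{i+1}}-Y_{\tau_i}).$$
The last sum is a transform of $Y$ by a predictable process bounded by $m$. By (4.7),
$$E\sum_i|Y_{\tau_{i+1}}-Y_{\tau_i}|^2\le \frac{C\Lambda}t,\qquad\Lambda:=1+\frac{\mathcal D+\mathcal C}v.\tag{4.8}$$

*Step 3: the chain detects oscillation.* We claim that for each $j<N$, either $\Omega_j\le16m(N-j)^{-1/2}$, or there is an integer $1\le\ell\le N-j$ with
$$E[|Y_{j+\ell}-Y_j|^2\mid\mathcal F_j]\ge c\,\ell\,\Omega_j^2.\tag{4.9}$$

Choose $r\ge\varepsilon$ with $\omega_r(z_j)\ge r\Omega_j/2$. If $16r^2>N-j$, the first alternative holds. Otherwise (4.2) gives $[D^2u]_{\gamma;Q_{2r}(z_j)}\le Cr^{1-\gamma}\Omega_j$.

There is $z'=(s',x')\in Q_r(z_j)$ with $|D^2u(z')-D^2u(z_j)|\ge r\Omega_j/5$. If $\eta$ is a small enough constant, the Hölder bound then gives
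$$|Y-Y_j|\ge r\Omega_j/10\quad\text{on }Q_{\eta r}(z').$$
Fix $K_1$ with $\eta^2K_1^2/2\ge\ell_{\eta/2}$. Choose an integer $\ell$ such that $N-j-\ell\in[s'-\eta^2r^2,\,s'-\eta^2r^2/2]$. Then $\eta^2r^2/2\le\ell\le2r^2$. By (4.4) with $\eta/2$, the event $z_{j+\ell}\in Q_{\eta r}(z')$ has conditional probability at least $c$. This proves (4.9).

*Step 4: a weak-type inequality.* Call $j$ *good* if (4.9) holds for some $\ell$, and let $\ell(j)$ be the least such $\ell$. Both are determined by $\mathcal F_j$.

Fix $h>0$. Select the first good $j$ with $\Omega_j>h$, skip to $j+\ell(j)$, and repeat. The selected intervals $[j,j+\ell(j))$ are disjoint, their endpoints are stopping times, and they cover all good $j$ with $\Omega_j>h$. By (4.8) and (4.9),
$$E\,\#\{j\text{ good}:\Omega_j>h\}\le\min\Big\{t,\frac{C\Lambda}{th^2}\Big\}.$$
Integrating in $h$ gives $E\sum_{j\text{ good}}\Omega_j\le C\sqrt\Lambda$. By Step 3 the other indices contribute at most $Cm\sqrt N\le C$. Hence
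$$\mathcal C\le C\kappa v\sqrt\Lambda\le C\kappa v+\tfrac12(\mathcal D+\mathcal C),$$
so $\mathcal C\le C\kappa v+\mathcal D$. Now (4.6) becomes
$$-2\mathcal D-C\kappa v\le Ef(X_N)-u(N,x)\le C\kappa v .$$
This holds for every hybrid chain. Choosing the $\nu_j$ nearly optimally makes $\mathcal D$ arbitrarily small, which finishes the proof. ∎

### 4.3 Small jumps: a nonlinear average

Let $U_i=(1-\varepsilon^2\partial_i^2)^{-1}$, which is convolution in the $i$-th variable with $(2\varepsilon)^{-1}e^{-|y|/\varepsilon}$. Put $Z=Z_\varepsilon=\prod_{i=1}^dU_i^8$. Its kernel $\zeta_\varepsilon$ satisfies
$$|D^j\zeta_\varepsilon|\le C\varepsilon^{-j}\zeta_\varepsilon\quad(j\le8),\qquad\zeta_\varepsilon(y+h)\le e^{\sqrt d|h|/\varepsilon}\zeta_\varepsilon(y).\tag{4.10}$$
For $f\in\mathcal L$ and $w=Zf$, we have $|Dw|\le1$ and $|D^jw|\le C\varepsilon^{1-j}$ for $1\le j\le8$.

Given $\lambda\ge1$, define
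$$R_\varepsilon f=Z\big[\mathcal F(w)\big],\qquad\mathcal F(w)=w-c_0\varepsilon^2\sum_{i,j}\phi(\partial_{ij}w)-\lambda|Dw|^2,$$
where
$$\phi(x)=|x|-s\log(1+|x|/s),\qquad s=\frac{B^2}{\lambda\varepsilon^2},\qquad B=K\varepsilon^{3-q}.$$
Note that $0\le\phi(x)\le|x|$, $|\phi'|\le1$ and $\phi''(x)=s/(s+|x|)^2$. We always assume $\varepsilon\ge C_1\lambda$. The constants $c_0$ (small), $K$ (large) and $C_1$ (large) are chosen in that order in the next proof.

**Lemma 8.** Let $\mu,\mu'$ be centered laws with the same covariance, at least $a_0I$, and with $p$-th moments at most $C$. Suppose that they agree on $\{|y|>K_1\varepsilon\}$. If $f,g\in\mathcal L$ and $g\ge\mu f$, then, with $w=Zf$,
$$R_\varepsilon g\ge\mu'R_\varepsilon f+c\lambda Z|D^2w|^2-C\lambda^{-1}\varepsilon^{8-4q}-C\varepsilon^{-6}.$$

*Proof. Step 1: monotonicity.* Write $Zg=\mu w+\rho$, where $\rho=Z(g-\mu f)\ge0$. By (4.10), $|D^j\rho|\le C\varepsilon^{-j}\rho$. Hence, for small $c_0$ and large $C_1$,
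$$\mathcal F(Zg)\ge\mathcal F(\mu w)+(1-Cc_0-C\lambda/\varepsilon)\rho\ge\mathcal F(\mu w).$$

*Step 2: differences control derivatives.* Let $\xi,\xi'$ be independent with law $\mu$, and let $\mathcal E=\{|\xi|,|\xi'|\le L_0\}$. For a large constant $L_0$, nondegeneracy and the moment bound give $E[|a\cdot(\xi-\xi')|;\mathcal E]\ge c|a|$ for all $a\in\mathbb R^d$.

Let $h$ be a first or second partial derivative of $w$, and put $\delta h(x)=E[|h(x+\xi)-h(x+\xi')|;\mathcal E]$. Then
$$|Dh(x)|\le C\delta h(x)+C\sup_{B_{L_0}(x)}|D^2h|.$$
For $L\ge L_0$, replace $w$ by its Taylor polynomial of degree seven at $x$. Equivalence of norms on polynomials and scaling give
$$\sup_{B_L(x)}|D^2h|\le CL^{-1}A_L|Dh|(x)+C_L\varepsilon^{-7}.$$
If $\varepsilon\ge L$, then (4.10) gives $ZA_L\le CZ$ on nonnegative functions, with $C$ independent of $L$. Raise the inequalities to the power $k\in\{1,2\}$, apply $Z$, and fix $L$ large enough to absorb the term containing $A_L$. This gives
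$$Z|Dh|^k\le CZ(\delta h)^k+C\varepsilon^{-7}\qquad(k=1,2).\tag{4.11}$$

*Step 3: strict concavity.* The difference $\mathcal F(\mu w)-\mu\mathcal F(w)$ is a sum of Jensen gaps. The gradient term contributes $\frac\lambda2E|Dw(x+\xi)-Dw(x+\xi')|^2$. After applying $Z$, this is at least $c\lambda Z|D^2w|^2-C\lambda\varepsilon^{-7}$, by (4.11).

For $h=\partial_{ij}w$, write $V=h(x+\xi)$ and $V'=h(x+\xi')$. Then
$$E\phi(V)-\phi(EV)\ge E\Big[\frac{\phi(V)+\phi(V')}2-\phi\Big(\frac{V+V'}2\Big)\Big]\ge\frac18E\Big[\frac{s(V-V')^2}{(s+|V|+|V'|)^2};\mathcal E\Big].$$
Multiply by $c_0\varepsilon^2$ and recall that $\varepsilon^2s=B^2/\lambda$. By the arithmetic–geometric mean inequality, for any $\vartheta>0$ the result is at least
$$\sqrt{c_0\vartheta/2}\;B\,\delta h(x)-\vartheta\lambda\,E[(s+|V|+|V'|)^2;\mathcal E].$$
After applying $Z$, the last expectation is at most $C(s^2+Z|D^2w|^2)$. Fix $\vartheta$ small enough that the gradient term absorbs the part containing $Z|D^2w|^2$. With Step 1 and (4.11), we get
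$$R_\varepsilon g-\mu R_\varepsilon f\ge c\lambda Z|D^2w|^2+cBZ|D^3w|-C\lambda s^2-C(\lambda+B)\varepsilon^{-7},\tag{4.12}$$
with constants independent of $K$.

*Step 4: replacing $\mu$ by $\mu'$.* To estimate $D^3R_\varepsilon f$, put two derivatives on the outer kernel in the terms containing $\phi$, and one in the gradient term. By (4.10),
$$\sup_{B_{K_1\varepsilon}(x)}|D^3R_\varepsilon f|\le CZ|D^3w|(x)+C\lambda\varepsilon^{-1}Z|D^2w|^2(x).$$
The measure $\mu-\mu'$ lives on $\{|y|\le K_1\varepsilon\}$ and annihilates quadratic polynomials. It also satisfies $\int|y|^3\,d|\mu-\mu'|\le C\varepsilon^{3-q}$. Therefore
$$|(\mu-\mu')R_\varepsilon f|\le C\varepsilon^{3-q}Z|D^3w|+C\varepsilon^{2-q}\lambda Z|D^2w|^2 .$$
For large $K$ and $C_1$, the right side is at most half of the two positive terms in (4.12). Finally, $\lambda s^2=K^4\varepsilon^{8-4q}/\lambda$ and $\lambda+B\le C\varepsilon$. ∎

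The smoothing scale will grow with time, so we need to control its variation.

**Lemma 9.** Let $f\in\mathcal L$, $w=Z_\varepsilon f$, and $\varepsilon'=\varepsilon-\delta$ with $\delta\ge0$ and $\varepsilon'\ge\max(\varepsilon/2,C_1\lambda)$. Then
$$|R_\varepsilon f-R_{\varepsilon'}f|\le C\delta\varepsilon\,\big(Z_\varepsilon|D^2w|^2\big)^{1/2}+C\delta^2/\varepsilon\le C\delta .$$

*Proof.* We have $\partial_\varepsilon Z=JZ$, where
$$J=16\varepsilon\sum_i\partial_i^2U_i=16\varepsilon^{-1}\sum_i(U_i-I).$$
With $\bar U=I+\sum_iU_i$, it follows that
$$|Jh|\le C\min\{\varepsilon^{-1}\bar U|h|,\ \bar U|Dh|,\ \varepsilon\bar U|D^2h|\}.$$
Now $\partial_\varepsilon R_\varepsilon f=Z[J\mathcal F(w)+\partial_\varepsilon(\mathcal F(w))]$ and $\partial_\varepsilon w=Jw$. Use the third bound on $J$ for the linear term of $\mathcal F$, the first for the Hessian terms, and the second for the gradient term. Also $|\partial_\varepsilon(\varepsilon^2\phi(x))|\le C\varepsilon|x|$ at fixed $x$, and $\lambda\le\varepsilon$. We obtain
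$$|\partial_\varepsilon R_\varepsilon f|\le C\varepsilon\,\bar UZ|D^2w| .$$
As a function of $\varepsilon$, $\bar UZ|D^2w|$ has Lipschitz constant $O(\varepsilon^{-2})$. Indeed, $|D^2w|\le C/\varepsilon$, $|\partial_\varepsilon D^2w|\le C/\varepsilon^2$, and the derivative of the kernel has $L^1$ norm $O(1/\varepsilon)$.

The $k$-fold convolution of $e^{-|y|}$ on $\mathbb R$ is comparable to $(1+|y|)^{k-1}e^{-|y|}$. So the kernel of $\bar UZ$ is at most $C(1+|y|/\varepsilon)\zeta_\varepsilon(y)$, and Cauchy–Schwarz gives $\bar UZ|D^2w|\le C(Z|D^2w|^2)^{1/2}$. Integrating over $[\varepsilon',\varepsilon]$ proves the lemma. ∎

**Proposition 10.** Let $\lambda,k_0\ge1$ and $\varepsilon_k=(k+k_0)^{1-q/4}$, with $\varepsilon_0\ge C_1\lambda$. Let $(P_k,P_k')$ be $(T,H_{r_k})$ or $(H_{r_k},T)$, where $\varepsilon_*\le r_k\le K_1\varepsilon_k$. Then, for $f\in\mathcal L$,
$$P_n'\cdots P_1'f\le Z_{\varepsilon_n}^2P_n\cdots P_1f+\|f-R_{\varepsilon_0}f\|+C+\frac C\lambda\sum_{k=1}^n(k+k_0)^{2-q}.$$

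*Proof.* Put $f_k=P_k\cdots P_1f$. Fix $k$, and write $\tau=k+k_0$, $\varepsilon=\varepsilon_k$ and $\Gamma=Z_\varepsilon|D^2Z_\varepsilon f_{k-1}|^2$.

Each law $\mu'$ defining $P_k'$ has a partner $\mu$ defining $P_k$ as in Lemma 8, and $f_k\ge\mu f_{k-1}$. Since $\varepsilon^{8-4q}\le\tau^{2-q}$ and $\varepsilon\ge\tau^{1/4}$, that lemma gives
$$R_{\varepsilon}f_k\ge\mu'R_{\varepsilon}f_{k-1}+c\lambda\Gamma-C\lambda^{-1}\tau^{2-q}-C\tau^{-3/2}.$$

Next apply Lemma 9 with $\delta=\varepsilon_k-\varepsilon_{k-1}\le C\varepsilon/\tau$. On jumps $|y|\le\varepsilon$ use its first bound and (4.10). The remaining jumps have probability at most $C\varepsilon^{-2}$; on them use its second bound. Since $\varepsilon^4/\tau^2=\tau^{2-q}$, we get
$$\mu'|R_{\varepsilon_k}f_{k-1}-R_{\varepsilon_{k-1}}f_{k-1}|\le\frac{C\varepsilon^2}\tau\Gamma^{1/2}+C\tau^{-5/4}\le c\lambda\Gamma+C\lambda^{-1}\tau^{2-q}+C\tau^{-5/4}.$$
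Therefore
$$P_k'R_{\varepsilon_{k-1}}f_{k-1}\le R_{\varepsilon_k}f_k+C\lambda^{-1}\tau^{2-q}+C\tau^{-5/4}.$$
Iterate, and use $R_\varepsilon\le Z_\varepsilon^2$. ∎

### 4.4 Conclusion

Let $f\in\mathcal L$. Set $r_1=K_1$, and set $r_k=K_1t^{1-q/4}$ for $t<k\le2t$, $t=1,2,4,\dots$. By (4.1), Proposition 7 applies to $S_tf$ on each of these blocks. Hence
$$\|H_{r_n}\cdots H_{r_1}f-S_nf\|\le C+C\sum_{t=2^j<n}t^{(3-q)/2-(p-q)(1-q/4)}\le Ce_n .$$

In Proposition 10, take $\lambda=(\sum_{k\le n}k^{2-q})^{1/2}\le Ce_n$, and choose $k_0$ so that $\varepsilon_0=C_1\lambda$. Then $\|f-R_{\varepsilon_0}f\|\le C\lambda$ and $\varepsilon_n\asymp n^{1-q/4}$. By (4.1), $\|Z^2_{\varepsilon_n}S_nf-S_nf\|\le Cn^{(3-q)/2}\le Ce_n$. Using Proposition 10 in both directions, we find
$$T^nf\le S_nf+C_2e_n,\qquad Z^2_{\varepsilon_n}(S_nf-T^nf)\le Ce_n .$$
The kernel of $Z_\varepsilon^2$ is at least $c\varepsilon^{-d}$ on $B_\varepsilon$. So the 2-Lipschitz function $h_n=S_nf-T^nf+C_2e_n$ satisfies
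$$h_n\ge0,\qquad A_\rho h_n\le Ce_n\quad\text{for }\rho\ge n^{1-q/4}.\tag{4.13}$$

It remains to bound $h_n$ pointwise. Fix $\mu\in\mathcal M$, and let $n$ be so large that $l=\lceil n^{2-q/2}\rceil\le n/2$. By (4.1),
$$T^nf\ge\mu^{*l}T^{n-l}f\ge S_nf-Cl/\sqrt n-\mu^{*l}h_{n-l},$$
and $l/\sqrt n\le Ce_n$.

We have $|\hat\mu(a)|\le e^{-c|a|^2}$ for $|a|\le c$. Esseen's concentration inequality [7] therefore bounds the $\mu^{*l}$-mass of any unit cube by $C\int_{|a|\le c}|\hat\mu|^l\le Cl^{-d/2}$. For a constant $L\ge1$, the mass outside $B_{L\sqrt l}$ is at most $1/2$. On a unit cube, $h_{n-l}$ exceeds its mean by at most $C$. Summing over the cubes that meet $B_{L\sqrt l}$ and using (4.13) gives
$$\mu^{*l}h_{n-l}\le Ce_n+\tfrac12\|h_{n-l}\|.$$
Thus $\|h_n\|\le Ce_n+\frac12\|h_{n-l}\|$. Since $e_n$ is nondecreasing, induction gives $\|h_n\|\le Ce_n$. This is the bound on $\Delta_n$.

**Smooth test functions.** Let $p\ge3$. By scaling, we must show that $\|T^nf-S_nf\|\le C$ when $f\in\mathcal L$ and $\|D^2f\|\le n^{-1/2}$. We may assume that $n$ is large.

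The function $u=S_sf$ satisfies $D^2u\ge-n^{-1/2}I$, because suprema of averages preserve semiconvexity. It also satisfies $|\partial_su|\le Cn^{-1/2}$, because $\|S_\tau f-f\|\le C\tau n^{-1/2}$. Ellipticity then gives $|D^2u|\le Cn^{-1/2}$ for all $s>0$.

Replace $f$ by $S_1f$, at a cost $O(n^{-1/2})$. Apply Proposition 7 with $t=n$, and Proposition 10 with $\lambda=1$, $k_0=n$ and $r_k=K_1n^{1/4}$. Here $\|f-R_{\varepsilon_0}f\|\le C\varepsilon_0^2\|D^2f\|+1\le C$. For all $k\le n$, the function $h_k=S_kf-T^kf+C$ is therefore nonnegative, with $A_\rho h_k\le C$ for $\rho\ge n^{1/4}$.

With $l=\lceil\sqrt n\rceil$, the preceding argument gives $\|h_k\|\le C+\frac12\|h_{k-l}\|$ for $l\le k\le n$. For $k<l$, Taylor's formula gives $\|h_k\|\le C$. Hence $\|h_n\|\le C$. ∎

## 5. Proof of Theorem 3

**(1)** Take singleton families of symmetric measures on $\mathbb R$ with
$$\nu(|y|>r)=r^{-\alpha},\qquad\mu(|y|>r)=(1+r^\beta)^{-\alpha/\beta}.$$
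The difference $\delta(r)$ of these tails is positive and asymptotic to $(\alpha/\beta)r^{-\alpha-\beta}$. For $t>0$,
$$\hat\mu(t)=1-c_\alpha t^\alpha+I(t),\qquad I(t)=t\int_0^\infty\sin(tr)\,\delta(r)\,dr,$$
where $e^{-c_\alpha|t|^\alpha}$ is the characteristic function of the limit. As $t\downarrow0$, $I(t)$ is comparable to $t^{\alpha+\beta}$, $t^2\log(1/t)$ or $t^2$ in the three cases of (1.1). Hence
$$\hat\mu(n^{-1/\alpha})^n-e^{-c_\alpha}\asymp nI(n^{-1/\alpha}),$$
and the test function $\cos x$ attains (1.1).

**(2)** Let $\mu$ be symmetric with variance one, with total mass $n^{-p/2}$ at $\pm\sqrt n$ and the remaining mass at two points of $[-1,1]$. Its $p$-th moment is at most $2$, and
$$\hat\mu(n^{-1/2})=1-\frac1{2n}+\Big(\cos1-\frac12\Big)n^{-p/2}+O(n^{-2}).$$
The test function $\cos x$ gives an error comparable to $n^{1-p/2}$.

**(3)** Let $\mu_\pm=\frac15\delta_{\pm2}+\frac45\delta_{\mp1/2}$. These laws are centered, with variance $1$ and third moment $\pm3/2$. So $S_t$ is the heat semigroup. For $f\in\mathcal L$ and $u_k=S_kf$ we have $\|u_k''''\|\le Ck^{-3/2}$, and therefore
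$$\mu_\pm u_k-u_{k+1}=\pm\tfrac14u_k'''+O(k^{-3/2})\qquad(k\ge1).$$
Let $X$ start at $0$ and always choose the favorable sign. Then
$$T^nf(0)-S_nf(0)\ge\frac14\sum_{\sqrt n\le k\le n/2}E|u_k'''(X_{n-k-1})|-C.\tag{5.1}$$
Let $W$ be a Brownian motion. By Theorem 2, the Wasserstein-1 distance between $X_j$ and $W_j$ is at most $C\log(2n)$ for $j\le n$. Since $|u_k'''|$ is $Ck^{-3/2}$-Lipschitz, replacing $X$ by $W$ in (5.1) costs only $O(n^{-1/4}\log n)$.

We choose $f$ using the Salem–Zygmund form of the Riesz product [23]. With $J=\lceil\log n\rceil$, let
$$f'(x)=e^{-1/2}\operatorname{Im}\prod_{j=0}^{J-1}\Big(1+\frac i{\sqrt J}\cos\frac{3^jx}{\sqrt n}\Big).$$
Then $|f'|\le1$. By uniqueness of balanced ternary expansions, $f'$ has mean zero, and its coefficient of $\cos(3^jx/\sqrt n)$ is $(eJ)^{-1/2}$. In particular $f\in\mathcal L$.

For $\sqrt n\le k\le n/2$ and $n$ large, choose $j<J$ with $1\le9^jk/n<9$. The corresponding Fourier coefficient of $u_k'''$ has modulus
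$$(eJ)^{-1/2}\,\frac{9^j}n\,e^{-9^jk/(2n)}\ge\frac c{k\sqrt J}.$$
So the mean of $|u_k'''|$ over the period $[-\pi\sqrt n,\pi\sqrt n]$ is at least $c/(k\sqrt J)$. The density of $W_{n-k-1}$ is at least $c/\sqrt n$ on that interval. Now (5.1) gives
$$T^nf(0)-S_nf(0)\ge\frac c{\sqrt J}\sum_{\sqrt n\le k\le n/2}\frac1k-C\ge c\sqrt{\log n}$$
for all large $n$. ∎
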